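\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\KM}{\overline{\sf KM}}

\begin{document}
\pagestyle{plain}
\title{Multiplicity-free key polynomials via Demazure operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of R.~Hodges--A.~Yong's classification of multiplicity-free \emph{key polynomials}. Sufficiency of their pattern avoidance condition follows from the defining recursion alone, by an induction with two cases. Necessity uses A.~Kohnert's rule.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper gives a new proof of the main theorem of R.~Hodges--A.~Yong's \cite{HY}. That theorem arose from their study of spherical Schubert varieties, and was announced in \cite{HY:spherical}.

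Let $s_j$ act on ${\mathbb Z}[x_1,\ldots,x_n]$ by exchanging $x_j$ and $x_{j+1}$, and on the set ${\sf Comp}_n={\mathbb Z}_{\geq 0}^n$ of \emph{weak compositions} by exchanging entries $j$ and $j+1$. The \emph{Demazure operators} are
\[\pi_j f=\frac{x_jf-x_{j+1}s_jf}{x_j-x_{j+1}}\qquad (1\leq j<n).\]
They define the \emph{key polynomial} of $\alpha\in{\sf Comp}_n$ through the recursion
\begin{equation}\label{eqn:recursion}
\kappa_\alpha=\begin{cases}
x^\alpha:=x_1^{\alpha_1}\cdots x_n^{\alpha_n} & \text{if $\alpha_1\geq\cdots\geq\alpha_n$,}\\
\pi_j\kappa_{s_j\alpha} & \text{if $\alpha_j<\alpha_{j+1}$.}
\end{cases}
\end{equation}
The choice of $j$ does not matter; V.~Reiner--M.~Shimozono's \cite{RS} is a standard reference. A polynomial is \emph{multiplicity-free} if each of its coefficients is $0$ or $1$.

Following \cite{HY}, we say $\alpha$ \emph{contains} the pattern $(\sigma_1,\ldots,\sigma_k)$ if it has a subsequence $(\tau_1,\ldots,\tau_k)$ such that, for all $p$ and $q$,
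\[\tau_p\leq\tau_q\iff\sigma_p\leq\sigma_q \text{ \ \ and \ \ } |\tau_p-\tau_q|\geq|\sigma_p-\sigma_q|.\]
Write $\KM_n$ for the set of $\alpha\in{\sf Comp}_n$ that contain none of
\[(0,1,2),\ (0,0,2,2),\ (0,0,2,1),\ (1,0,3,2),\ (1,0,2,2).\]

\begin{theorem}[{\cite[Theorem~1.1]{HY}}]\label{thm:main}
Let $\alpha\in{\sf Comp}_n$. Then $\alpha\in\KM_n$ if and only if $\kappa_\alpha$ is multiplicity-free.
\end{theorem}

\begin{example}
The sizes of the gaps matter. We have $(0,0,1,1)\in\KM_4$, and its key polynomial is $\sum_{1\leq p<q\leq 4}x_px_q$. In contrast, $\kappa_{(0,0,2,2)}$ is the Schur polynomial $s_{(2,2)}(x_1,\ldots,x_4)$, in which $x_1x_2x_3x_4$ has coefficient $2$.\qed
\end{example}

Most of \cite{HY} is spent on the sufficiency of the condition $\alpha\in\KM_n$. There, $\kappa_\alpha$ is expanded into the quasi-key polynomials of S.~Assaf--D.~Searles \cite{AS}. One case analysis shows that each summand is multiplicity-free, and another shows that no two summands share a monomial. A second proof is due to P.~L.~Guo--Z.~Lin--S.~C.~Y.~Peng \cite{GLP}. By analyzing weight spaces spanned by products of minors, they prove a more general criterion for dual characters of flagged Weyl modules, conjectured by K.~M\'esz\'aros--A.~St.~Dizier--A.~Tanjaya \cite{MST}.

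Our sufficiency proof needs no tableaux, diagrams or modules, and does not even assume that $\kappa_\alpha$ has nonnegative coefficients. In Section~\ref{sec:step} we check that, for $\alpha\in\KM_n$, a single step of (\ref{eqn:recursion}) cannot create multiplicity. If $\alpha_{j+1}-\alpha_j=1$, then $\pi_j$ only overwrites some coefficients with copies of others. If $\alpha_{j+1}-\alpha_j\geq 2$, then the images of different monomials do not overlap. Section~\ref{sec:proof} completes the proof of Theorem~\ref{thm:main}. The necessity argument given there is a condensed form of the one in \cite{HY}. It rests on A.~Kohnert's rule \cite{Kohnert}, the only theorem that we use without proof.

The closest earlier argument is A.~Fink--K.~M\'esz\'aros--A.~St.~Dizier's \cite[Section~3]{FMS}, for Schubert polynomials. They follow tableaux through a sequence of root operators, and distinguish the operators that affect a single column from those whose index is used only once. Our two cases parallel that distinction. Here, bounds on exponents (Lemma~\ref{lemma:support}) take the place of the tableaux, and allow each operator to be treated on its own.

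\section{One step of the recursion}\label{sec:step}

\subsection{Preserving multiplicity-freeness}
The inductive step is the following statement.

\begin{theorem}\label{thm:step}
Let $\alpha\in\KM_n$ with $\alpha_j<\alpha_{j+1}$, and let $\beta=s_j\alpha$. If $\kappa_\beta$ is multiplicity-free, then so is $\kappa_\alpha$.
\end{theorem}

\begin{example}
Take $j=2$. For $\alpha=(0,0,1,1)$,
\begin{align*}
\kappa_\beta&=x_1x_4+(x_1+x_4)x_2+x_1x_3+x_2x_3,\\
\kappa_\alpha&=x_1x_4+(x_1+x_4)x_2+(x_1+x_4)x_3+x_2x_3.
\end{align*}
The coefficient of $x_3$ has been replaced by that of $x_2$. For $\alpha=(1,0,2,1)$,
\begin{align*}
\kappa_\beta&=x_1^2(x_2x_3)+x_1^2x_4(x_2)+x_1(x_2^2x_3)+x_1x_4(x_2^2),\\
\kappa_\alpha&=x_1^2(x_2x_3)+x_1^2x_4(x_2+x_3)+x_1(x_2^2x_3+x_2x_3^2)\\
&\qquad+x_1x_4(x_2^2+x_2x_3+x_3^2).
\end{align*}
The exponents of $x_1$ and $x_4$ keep the four groups of terms apart.\qed
\end{example}

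\subsection{Lemmas}
We first merge the four patterns of length four into one condition.

\begin{lemma}\label{lemma:patterns}
$\alpha\notin\KM_n$ if and only if at least one of the following holds.
\begin{itemize}
\item[(A)] There are $a<b<c$ with $\alpha_a<\alpha_b<\alpha_c$.
\item[(B)] There are $a<b<c<d$ with $\alpha_b\leq\alpha_a<\alpha_d\leq\alpha_c$ and $\alpha_c-\alpha_b\geq 2$.
\end{itemize}
\end{lemma}
\begin{proof}
(A) describes the occurrences of $(0,1,2)$. In (B), consider the inequalities $\alpha_b\leq\alpha_a$ and $\alpha_d\leq\alpha_c$. According as neither, only the first, only the second, or both are strict, (B) describes the occurrences of $(0,0,2,2)$, $(1,0,2,2)$, $(0,0,2,1)$, or $(1,0,3,2)$.
\end{proof}

When $j$ is fixed, put $y=x_j$ and $z=x_{j+1}$. The operator $\pi_j$ treats the other variables as constants, and
\begin{equation}\label{eqn:monomial}
\pi_j(y^kz^\ell)=\begin{cases}
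\phantom{-}\sum_{\ell\leq i\leq k}y^iz^{k+\ell-i} & \text{if $k\geq\ell$,}\\[3pt]
-\sum_{k<i<\ell}y^iz^{k+\ell-i} & \text{if $k<\ell$.}
\end{cases}
\end{equation}
In either case, all exponents on the right lie weakly between $k$ and $\ell$.

Our inductions are on $N(\alpha)=\#\{(p,q):p<q,\ \alpha_p<\alpha_q\}$. This is $0$ exactly when $\alpha$ is weakly decreasing, and $N(s_j\alpha)=N(\alpha)-1$ when $\alpha_j<\alpha_{j+1}$. Set
\[m_t(\alpha)=\min(\alpha_1,\ldots,\alpha_t)\text{ \ \ and \ \ }M_t(\alpha)=\max(\alpha_t,\ldots,\alpha_n).\]
Both are weakly decreasing in $t$. The set of monomials of $\kappa_\alpha$ is known exactly \cite{FMS:support}, but we only need two facts that can be read off from (\ref{eqn:monomial}).

\begin{lemma}\label{lemma:support}
Let $\alpha\in{\sf Comp}_n$, and suppose $x^\gamma$ appears in $\kappa_\alpha$.
\begin{itemize}
\item[(I)] $m_t(\alpha)\leq\gamma_t\leq M_t(\alpha)$ for $1\leq t\leq n$.
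\item[(II)] If $t<n$ and $m_t(\alpha)\geq M_{t+1}(\alpha)$, then $\gamma_1+\cdots+\gamma_t=\alpha_1+\cdots+\alpha_t$.
\end{itemize}
\end{lemma}
\begin{proof}
If $N(\alpha)=0$ then $\gamma=\alpha$ and both claims hold. Otherwise choose $j$ with $\alpha_j<\alpha_{j+1}$ and let $\beta=s_j\alpha$. Then $x^\gamma$ appears in $\pi_jx^\delta$ for some $x^\delta$ appearing in $\kappa_\beta$. By induction, the lemma holds for $\beta$ and $\delta$.

(I): If $t\neq j,j+1$, then $\gamma_t=\delta_t$, $m_t(\alpha)=m_t(\beta)$ and $M_t(\alpha)=M_t(\beta)$. If $t\in\{j,j+1\}$, then $\gamma_t$ lies weakly between $\delta_j$ and $\delta_{j+1}$, so $m_{j+1}(\beta)\leq\gamma_t\leq M_j(\beta)$. These are the required bounds, since $\alpha_j<\alpha_{j+1}$ gives
\[m_{j+1}(\beta)=m_{j+1}(\alpha)=m_j(\alpha)\text{ \ and \ }M_j(\beta)=M_j(\alpha)=M_{j+1}(\alpha).\]

(II): The hypothesis gives $\alpha_t\geq\alpha_{t+1}$, so $t\neq j$. Thus $\{1,\ldots,t\}$ contains both or neither of $j,j+1$. Hence $\beta$ also satisfies the hypothesis, and
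\[\sum_{i\leq t}\gamma_i=\sum_{i\leq t}\delta_i=\sum_{i\leq t}\beta_i=\sum_{i\leq t}\alpha_i.\qedhere\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:step}}
Let $u=\alpha_j=\beta_{j+1}$ and $v=\alpha_{j+1}=\beta_j$, so $u<v$. Since (A) fails for $\alpha$, we have $\alpha_p\geq u$ for $p<j$, and $\alpha_q\leq v$ for $q>j+1$. That is,
\begin{equation}\label{eqn:uv}
m_{j+1}(\beta)=u\text{ \ \ and \ \ }M_j(\beta)=v.
\end{equation}

\noindent\textit{Case 1:} ($v=u+1$) By (\ref{eqn:uv}) and Lemma~\ref{lemma:support}(I), every exponent of $y$ or $z$ in $\kappa_\beta$ is $u$ or $u+1$. Therefore
\[\kappa_\beta=(yz)^u(f_0+f_1y+f_2z+f_3yz),\]
where $f_0,\ldots,f_3$ are multiplicity-free polynomials in the other variables. By (\ref{eqn:monomial}),
\[\kappa_\alpha=(yz)^u(f_0+f_1y+f_1z+f_3yz),\]
which is multiplicity-free.

\medskip
\noindent\textit{Case 2:} ($v\geq u+2$) We claim that
\begin{equation}\label{eqn:split}
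m_j(\beta)\geq M_{j+1}(\beta).
\end{equation}
(This observation about patterns also appears, in another form, as \cite[Lemma~2.9]{HY}.) If (\ref{eqn:split}) fails, there are $p\leq j<q$ with $\beta_p<\beta_q$. By (\ref{eqn:uv}), $u\leq\beta_p<\beta_q\leq v$. As $\beta_j=v$ and $\beta_{j+1}=u$, this forces $p<j$ and $q>j+1$. Then $\alpha$ satisfies (B) at the positions $p<j<j+1<q$, a contradiction.

Let $x^\delta$ appear in $\kappa_\beta$. By (\ref{eqn:split}), the two parts of Lemma~\ref{lemma:support} give
\[\delta_j\geq\delta_{j+1}\text{ \ \ and \ \ }\delta_1+\cdots+\delta_j=\beta_1+\cdots+\beta_j.\]
By the inequality and (\ref{eqn:monomial}), $\pi_jx^\delta$ is a sum of distinct monomials $x^\gamma$. Any one of them determines $\delta$. Indeed, $\delta_t=\gamma_t$ for $t\neq j,j+1$; the displayed equality then gives $\delta_j$; and $\delta_{j+1}=\gamma_j+\gamma_{j+1}-\delta_j$. Since each $x^\delta$ has coefficient $1$ in $\kappa_\beta$, it follows that $\kappa_\alpha=\sum_\delta\pi_jx^\delta$ is a sum of distinct monomials.\qed

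\section{Proof of the classification}\label{sec:proof}

\subsection{Necessity, by Kohnert's rule}
A \emph{diagram} is a finite set of boxes $(i,k)$, where $i\in\{1,\ldots,n\}$ is the row, counted from the bottom, and $k\geq 1$ is the column, counted from the left. Its \emph{weight} is the product of $x_i$ over its boxes $(i,k)$. A \emph{Kohnert move} takes the rightmost box of a row down to the nearest vacant position in its column, provided there is one. Let ${\sf KD}(\alpha)$ be the set of diagrams reachable by zero or more such moves from $D(\alpha)=\{(i,k):1\leq k\leq\alpha_i\}$.

\begin{theorem}[A.~Kohnert \cite{Kohnert}]\label{thm:Kohnert}
The coefficient of $x^\gamma$ in $\kappa_\alpha$ is the number of diagrams in ${\sf KD}(\alpha)$ of weight $x^\gamma$.
\end{theorem}

A row is \emph{left-justified} if its boxes occupy exactly the columns $1,\ldots,k$ for some $k\geq 0$. For $p<q$, let $[q\to p]$ be the operation that transfers the rightmost box of row $q$ to row $p$, keeping its column.

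\begin{lemma}\label{lemma:drop}
If rows $p,p+1,\ldots,q$ are left-justified and row $q$ is longer than row $p$, then $[q\to p]$ is a composition of Kohnert moves.
\end{lemma}
\begin{proof}
Let $(q,k)$ be the box in question. Since $(p,k)$ is vacant, a Kohnert move takes the box to a row $r$ with $p\leq r<q$. That row was left-justified and missed column $k$, so the box is again rightmost in its row. Repeat until it reaches row $p$.
\end{proof}

Suppose $\alpha\notin\KM_n$, and take positions as in Lemma~\ref{lemma:patterns}. Starting from $D(\alpha)$, build diagrams $D$ and $D'$ by the following operations, performed from left to right.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l}
\text{Case} & D & D'\\ \hline
\text{(A)} & [c\to a] & [b\to a],\ [c\to b]\\
\text{(B), }\alpha_d<\alpha_c & [c\to a],\ [d\to b] & [d\to a],\ [c\to b]\\
\text{(B), }\alpha_d=\alpha_c & [c\to a],\ [d\to b] & [c\to a],\ [c\to b],\ [d\to c]
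\end{array}
\]
Along each sequence the receiving rows strictly increase. So just before an operation $[q\to p]$, no row $i\geq p$ has gained a box, and these rows are all left-justified. At that moment row $q$ is also longer than row $p$, by the inequalities in (A) or (B); for $[c\to b]$ in the last line, this is the inequality $\alpha_c-1>\alpha_b$. Hence $D,D'\in{\sf KD}(\alpha)$ by Lemma~\ref{lemma:drop}.

Both diagrams have weight $x^\alpha x_a/x_c$ in the first line, and weight $x^\alpha x_ax_b/(x_cx_d)$ in the other two. In the first two lines, row $a$ gains its new box in column $\alpha_c$ in $D$, but in an earlier column in $D'$. In the last line the same is true of row $b$. Thus $D\neq D'$, and by Theorem~\ref{thm:Kohnert}, $\kappa_\alpha$ has a coefficient that is at least $2$.\qed

\subsection{Sufficiency}
Let $\alpha\in\KM_n$. If $N(\alpha)=0$ then $\kappa_\alpha=x^\alpha$ is multiplicity-free. Otherwise choose $j$ with $\alpha_j<\alpha_{j+1}$ and let $\beta=s_j\alpha$.

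We check that $\beta\in\KM_n$. Suppose instead that $\beta$ satisfies (A) or (B). The positions used must include both $j$ and $j+1$, or else the same subsequence would occur in $\alpha$. Since $\beta_j>\beta_{j+1}$, the condition is (B), and $(j,j+1)$ is $(a,b)$ or $(c,d)$. But then $\alpha_a<\alpha_b<\alpha_c$ or $\alpha_b<\alpha_c<\alpha_d$, respectively, contradicting $\alpha\in\KM_n$.

By induction on $N(\alpha)$, the polynomial $\kappa_\beta$ is multiplicity-free. By Theorem~\ref{thm:step}, so is $\kappa_\alpha$. This proves Theorem~\ref{thm:main}.\qed

\end{document}
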